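\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Polo's theorem fails for lower intervals in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\begin{abstract}
By a theorem of Polo, every polynomial with non-negative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial $P_{x,w}$ of a symmetric group. Bj\"orner asked whether every such polynomial has the form $P_{e,w}$, with $e$ the identity of some Coxeter group. We show that the answer is no if the group is required to be finite: for $a\geq10^7$, the polynomial $1+aq^2$ never occurs. More precisely, if $P_{e,w}$ has no linear term, then its quadratic coefficient is at most $240(\log_2P_{e,w}(1))^3$. For symmetric groups we prove a similar bound on the linear coefficient. In contrast, every polynomial whose non-constant coefficients weakly decrease occurs once infinite groups are allowed. The question for arbitrary Coxeter groups remains open.
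\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with identity element $e$. To each pair $x\leq w$ in the Bruhat order, Kazhdan and Lusztig \cite{KL79} attached a polynomial $P_{x,w}(q)$. It has constant term $1$, and its coefficients are non-negative integers \cite{EW14}. If $W$ is a Weyl group, it records the local intersection cohomology of the Schubert variety $X_w$ at the point $x$. Polo \cite{Pol99} proved that there are no further restrictions: every polynomial with these two properties is equal to $P_{x,w}$ for suitable permutations $x$ and $w$. Caselli \cite{Cas04} later gave a combinatorial proof.

In this paper we study the polynomials $P_{e,w}$ of the \emph{lower intervals} $[e,w]$. Each of them describes the most singular point of a Schubert variety. The following question of Bj\"orner appears in Brenti's list of open problems \cite[Problem 1.9]{Bre24}, where it is reported that no partial results seem to be known.

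\begin{prob}[Bj\"orner]\label{prob:B}
Is every Kazhdan--Lusztig polynomial equal to $P_{e,w}$ for some element $w$ of some Coxeter group?
\end{prob}

The closest earlier results concern particular features of $P_{e,w}$. Bj\"orner and Ekedahl \cite{BE09} expressed its first non-zero coefficient of positive degree in terms of the rank sizes of $[e,w]$. Gaetz and Gao \cite{GG24} studied the degree in which this coefficient occurs. Billey and Braden \cite{BB03} bounded $P_{e,w}(1)$ from below in terms of the patterns contained in $w$. Woo \cite{Woo09} classified the permutations with $P_{e,w}=1+q^h$.

We settle Problem \ref{prob:B} within the class of finite Coxeter groups, which contains the setting of Polo's theorem and all finite-dimensional flag varieties. Throughout, we write
\[
P_{e,w}=1+\beta_1(w)q+\beta_2(w)q^2+\cdots,\qquad L(w)=\log_2P_{e,w}(1).
\]

\begin{thm}[Theorems \ref{thm:quad} and \ref{thm:lin}]\label{thm:main}
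Let $w$ be an element of a finite Coxeter group $W$.
\begin{enumerate}
\item If $\beta_1(w)=0$, then $\beta_2(w)\leq240\,L(w)^3$.
\item If $W$ is a symmetric group, then $\beta_1(w)\leq112\,L(w)^3$.
\end{enumerate}
\end{thm}

Since $240(\log_2(1+a))^3<a$ for all $a\geq10^7$, we obtain the following.

\begin{cor}\label{cor:main}
Let $a\geq10^7$. Then $1+aq^2$ is not of the form $P_{e,w}$ in any finite Coxeter group, and $1+aq$ is not of this form in any symmetric group.
\end{cor}

The second assertion does not extend to all Coxeter groups, as the next result shows.

\begin{thm}[Theorem \ref{thm:pos}]\label{thm:posintro}
If $a_1\geq\dots\geq a_d\geq1$ are integers, then $1+a_1q+\dots+a_dq^d$ is equal to $P_{e,w}$ for an element $w$ of some Coxeter group.
\end{thm}

These results fall short of a solution of Problem \ref{prob:B} as it is stated, because we do not decide whether $1+aq^2$ can occur in an infinite group.

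In Section \ref{sec:basic} we collect the known results that we need. In Section \ref{sec:quad} we bound $\beta_2(w)$ by the number of independent cycles in a graph whose vertices are the elements covered by $w$. We then show that many cycles force large patterns in $w$, and hence force $P_{e,w}(1)$ to be much larger than $\beta_2(w)$. In Section \ref{sec:lin} we treat the linear coefficient in the same spirit. In Section \ref{sec:inf} we prove Theorem \ref{thm:posintro} and state a conjecture for infinite groups.

\section{Basic definitions}\label{sec:basic}

\subsection{Kazhdan--Lusztig polynomials}
We refer to \cite{BjB05} for standard facts on Coxeter groups. Let $\ell$ be the length function, and let $\{T_x\}$ be the standard basis of the Hecke algebra, so that $(T_s-q)(T_s+1)=0$ for $s\in S$. The bar involution sends $q$ to $q^{-1}$ and $T_s$ to $T_s^{-1}$. The element $E_w=\sum_xP_{x,w}T_x$ is characterised by
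\begin{equation}\label{eq:KL}
\overline{E_w}=q^{-\ell(w)}E_w,\qquad P_{w,w}=1,\qquad \deg P_{x,w}<\tfrac12(\ell(w)-\ell(x))\ \text{ for }x\neq w.
\end{equation}
The polynomial $P_{e,w}$ is unchanged if $w$ is inverted, or if $W$ is replaced by a standard parabolic subgroup containing $w$. It is multiplicative in direct products. Moreover,
\begin{equation}\label{eq:mono}
0\leq P_{x,w}\leq P_{e,w}\quad\text{coefficientwise};
\end{equation}
see \cite{Irv88,BM01} for Weyl groups and \cite{EW14,Pla17} in general.

Let $f_i$ be the number of elements of length $i$ in $[e,w]$. The next lemma is due to Bj\"orner and Ekedahl \cite{BE09} for crystallographic groups, and their argument works in general.

\begin{lem}\label{lem:BE}
We have $\beta_1(w)=f_{\ell(w)-1}-f_1$. If $\beta_1(w)=0$, then $\beta_2(w)=f_{\ell(w)-2}-f_2$.
\end{lem}

\begin{proof}
Put $\ell=\ell(w)$. Applying the character $T_x\mapsto q^{\ell(x)}$ to \eqref{eq:KL} shows that $\sum_xq^{\ell(x)}P_{x,w}$ is palindromic of degree $\ell$. By the degree bound, its coefficients of $q$ and $q^{\ell-1}$ are $f_1+\beta_1(w)$ and $f_{\ell-1}$. If $\beta_1(w)=0$, then by \eqref{eq:mono} no $P_{x,w}$ has a linear term. In that case the coefficients of $q^2$ and $q^{\ell-2}$ are $f_2+\beta_2(w)$ and $f_{\ell-2}$.
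\end{proof}

\subsection{Inversions and cover roots}
Suppose that $W$ is finite, with root system $\Phi$ and positive roots $\Phi^+$. The sets of \textbf{inversions} and of \textbf{cover roots} of $w$ are
\[
N(w)=\{\alpha\in\Phi^+\mid w\alpha\notin\Phi^+\},\qquad
C(w)=\{\gamma\in\Phi^+\mid\ell(ws_\gamma)=\ell(w)-1\}.
\]
Write $\cone(A)$ for the set of non-negative linear combinations of a set $A$.

\begin{prop}[\cite{Dye19}, see also \cite{DH16}]\label{prop:cone}
The extreme rays of $\cone(N(w))$ are exactly the rays spanned by the elements of $C(w)$.
\end{prop}

A root in $\cone(N(w))$ is positive and has negative image under $w$. Hence
\begin{equation}\label{eq:cone}
N(w)=\Phi\cap\cone(C(w)).
\end{equation}
The span of $N(w)$ is the span of the simple roots whose reflections occur in a reduced word for $w$, so it has dimension $f_1$. Lemma \ref{lem:BE} therefore gives
\begin{equation}\label{eq:b1}
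\beta_1(w)=|C(w)|-\dim\operatorname{span}C(w).
\end{equation}
In particular, $\beta_1(w)=0$ if and only if $C(w)$ is linearly independent.

\subsection{Patterns}
Let $U$ be a subspace spanned by roots, and let $W_U$ be the reflection group of $\Phi\cap U$, with positive roots $\Phi^+\cap U$. The \textbf{pattern} of $w$ in $U$ is the unique element $w_U\in W_U$ with $N(w_U)=N(w)\cap U$. It satisfies $(wx)_U=w_Ux$ for $x\in W_U$. For permutations, this notion includes the usual one of the pattern formed by a set of positions, and also tuples of patterns on disjoint sets of positions.

The following are special cases of the inequality of Billey and Braden, combined with \eqref{eq:mono}.

\begin{thm}[\cite{BB03}]\label{thm:BB}
Let $W$ be a Weyl group and $w\in W$.
\begin{enumerate}
\item For every $U$ as above, $L(w)\geq L(w_U)$, where $L(w_U)$ is computed in $W_U$.
\item If $J\subseteq S$ and $y$ is the greatest element of $W_J\cap[e,w]$, then $L(w)\geq L(y)$.
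\end{enumerate}
\end{thm}

For $m\geq2$, define two permutations in $\mathfrak S_{m+2}$ in one-line notation by
\[
\omega_m=(m+1)\,(m+2)\,1\,2\cdots m,\qquad \tau_m=(m+2)\,2\,3\cdots(m+1)\,1.
\]
Thus $\omega_2=3412$ and $\tau_2=4231$. It is known that $P_{e,\tau_m}=(1+q)^{m-1}$ \cite{SSV98}. It is also known that $P_{e,\omega_m}=F_m$, where $F_0=F_1=1$ and $F_m=F_{m-1}+qF_{m-2}$ \cite{BS00,BW01}. Since $F_2(1)=2$, $F_3(1)=3$ and $F_m(1)\geq2F_{m-2}(1)$, we have
\begin{equation}\label{eq:models}
L(\omega_m)\geq m/2,\qquad L(\tau_m)=m-1.
\end{equation}

\subsection{Cycle rank}
Our graphs may have multiple edges. The \textbf{cycle rank} $\cyc(\Gamma)$ of a graph $\Gamma$ is the least number of edges whose removal leaves a forest. It equals the number of edges, minus the number of vertices, plus the number of components. It does not increase on passing to a subgraph.

\section{The quadratic coefficient}\label{sec:quad}

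In this section $W$ is finite, and $w\in W$ satisfies $\beta_1(w)=0$ and $\beta_2(w)>0$. We abbreviate $N(w)$, $C(w)$ and $L(w)$ to $N$, $C$ and $L$. Thus $C$ is linearly independent and $L\geq1$. By \eqref{eq:cone},
\begin{equation}\label{eq:test}
\text{a root }\sum_{\gamma\in C}c_\gamma\gamma\text{ lies in }N\text{ if and only if all }c_\gamma\geq0.
\end{equation}

\subsection{A graph on the cover roots}
Let $z<w$ have length $\ell(w)-2$. The interval $[z,w]$ has exactly two middle elements $ws_\gamma$ and $ws_\delta$. We say that $z$ \textbf{belongs} to the pair $\{\gamma,\delta\}\subseteq C$. Define $\gamma',\delta'\in\Phi^+$ by
\begin{equation}\label{eq:chains}
z=ws_\gamma s_{\gamma'}=ws_\delta s_{\delta'}.
\end{equation}

\begin{lem}\label{lem:pairs}
Let $U$ be the plane spanned by distinct roots $\gamma,\delta\in C$, and let $k=\ell(w_U)$. If $z$ belongs to $\{\gamma,\delta\}$, then $\gamma',\delta'\in U$, and the patterns of the two chains in \eqref{eq:chains} are the two maximal chains of $[z_U,w_U]$. Consequently at most two elements belong to $\{\gamma,\delta\}$, and at most one does if $k=2$.
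\end{lem}

\begin{proof}
The element $s_\gamma s_{\gamma'}=s_\delta s_{\delta'}$ is a non-trivial rotation. Its plane of rotation contains all four roots, so it is $U$. If $x\in W$ and $\alpha\in C(x)\cap U$, then $\alpha$ spans an extreme ray of $\cone(N(x))$, and hence of $\cone(N(x_U))$. So $\alpha\in C(x_U)$ by Proposition \ref{prop:cone}. This proves the first assertion and shows that $\ell(z_U)=k-2$. Finally, $z\in wW_U$ is determined by $z_U$, and a dihedral group has one element of length $0$ and at most two of any other length.
\end{proof}

\begin{defn}
Let $\Gamma$ be the graph with vertex set $C$ in which $\gamma$ and $\delta$ are joined by an edge if two elements belong to $\{\gamma,\delta\}$.
\end{defn}

\begin{prop}\label{prop:cyc}
If $W$ has type $B_n$ or $D_n$, then $\beta_2(w)\leq\cyc(\Gamma)$.
\end{prop}

\begin{proof}
For a root $\alpha$, let $x_\alpha$ be the linear form $\lambda\mapsto\langle\lambda,\alpha^\vee\rangle$ on weights. For $z$ as in \eqref{eq:chains}, put
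\[
Q_z=x_\gamma x_{\gamma'}+x_\delta x_{\delta'}.
\]
Let $h_\lambda$ be the divisor class on the flag variety attached to a weight $\lambda$. Chevalley's formula \cite{Che94} states that $h_\lambda\cap[X_y]=\sum_{\alpha\in C(y)}x_\alpha(\lambda)[X_{ys_\alpha}]$. Applying it twice, we get
\[
h_\lambda^2\cap[X_w]=\sum_zQ_z(\lambda)[X_z].
\]
The classes $[X_z]$ are linearly independent, and $H^4(X_w;\mathbb Q)$ has dimension $f_2$. So the quadratic forms $Q_z$ span a space of dimension at most $f_2$. There are $f_{\ell(w)-2}$ of them. By Lemma \ref{lem:BE}, the space of linear relations between them has dimension at least $\beta_2(w)$.

We now bound this dimension from above. By Lemma \ref{lem:pairs}, the forms $Q_z$ with $z$ belonging to $\{\gamma,\delta\}$ can be computed in the dihedral group $W_U$. Let $s,t$ be its simple reflections, with simple roots $\alpha_s,\alpha_t$, and write
\[
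t\alpha_s^\vee=\alpha_s^\vee+c\,\alpha_t^\vee,\qquad s\alpha_t^\vee=\alpha_t^\vee+c'\alpha_s^\vee.
\]
Put $x=x_\gamma$ and $y=x_\delta$. Up to renaming, there are three cases.
\begin{itemize}
\item $w_U=st$, with $\gamma=\alpha_t$ and $\delta=t\alpha_s$. The only possible form is $2xy-cx^2$.
\item $w_U$ is the longest element in type $A_2$ or $B_2$, with $\gamma=\alpha_s$ and $\delta=\alpha_t$. The possible forms are $2xy+cy^2$ and $2xy+c'x^2$, and $c,c'>0$.
\item $w_U=sts$ in type $B_2$, with $\gamma=\alpha_s$ and $\delta=t\alpha_s$. The possible forms are $2xy$ and $(2xy+y^2-x^2)/c$.
\end{itemize}
In every case the coefficient of $xy$ is non-zero. When there are two forms, their linear combinations with no $xy$ term are the multiples of a single form $Ax^2-By^2$ with $A,B>0$.

The linear forms $x_\gamma$, for $\gamma\in C$, are independent, and the monomial $x_\gamma x_\delta$ occurs in $Q_z$ only if $z$ belongs to $\{\gamma,\delta\}$. Hence relations between the $Q_z$ correspond to relations between the forms $Ax_\gamma^2-Bx_\delta^2$ attached to the edges of $\Gamma$. The forms attached to a spanning forest are linearly independent, as one sees by removing leaves one at a time. So the space of relations has dimension at most $\cyc(\Gamma)$.
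\end{proof}

\begin{exe}
Let $w=45312$, and write $\eps_i-\eps_j$ for the roots of $\mathfrak S_5$. The cover roots are $\eps_1-\eps_3$, $\eps_2-\eps_3$, $\eps_3-\eps_4$ and $\eps_3-\eps_5$. In $\Gamma$, each of the first two is joined to each of the last two. So $\Gamma$ is a $4$-cycle, in agreement with $P_{e,w}=1+q^2$.
\end{exe}

\subsection{Branch indices}
In this subsection and the next, $W$ has type $B_n$ or $D_n$. The roots are the \textbf{long} roots $\pm\eps_i\pm\eps_j$ and, in type $B_n$, the \textbf{short} roots $\pm\eps_i$. We call $\pm\eps_i$ a \textbf{unit vector of index $i$}. Choose a linear form $\varphi$ with $\varphi(\eps_1)>\dots>\varphi(\eps_n)>0$ to define the positive roots, and put $\psi=\varphi\circ w$. Then
\[
N=\{\alpha\in\Phi\mid\varphi(\alpha)>0>\psi(\alpha)\}.
\]
So a root lies outside $\pm N$ exactly when $\varphi$ and $\psi$ have the same sign on it.

Let $H$ be the graph on $\{1,\dots,n\}$ with one edge between $i$ and $j$ for each cover root of the form $\pm\eps_i\pm\eps_j$. A component $I$ of $H$ supports at least $|I|-1$ long cover roots. By linear independence it supports at most $|I|$ cover roots in all, and we call it \textbf{full} if it supports exactly $|I|$. Thus a component which is not full is a tree and supports no short cover root. A full component is either a tree supporting one short cover root, or a graph with exactly one cycle supporting none. Let $u$ be the number of full components.

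Let $C_i^+$ and $C_i^-$ be the sets of cover roots in which the coefficient of $\eps_i$ is positive and negative, respectively. We call $i$ a \textbf{branch index} if $|C_i^+|\geq2$ and $|C_i^-|\geq2$.

\begin{lem}\label{lem:count}
We have
\[
\cyc(\Gamma)\leq\binom{u+1}2+\sum_{i\text{ a branch index}}(|C_i^+|-1)(|C_i^-|-1).
\]
\end{lem}

\begin{proof}
An edge $\{\gamma,\delta\}$ of $\Gamma$ falls under one of the last two cases in the proof of Proposition \ref{prop:cyc}. So either $\gamma$ and $\delta$ form an obtuse angle, or they are $\eps_i-\eps_j$ and $\eps_i+\eps_j$, or both are short. There are at most $\binom u2$ edges of the last kind, and we delete them. What remains is a subgraph of the union of the complete bipartite graphs $K_i$ between $C_i^+$ and $C_i^-$, where the edges of different $K_i$ are kept distinct.

If $i$ is not a branch index, then $K_i$ is a forest. If it is, we delete $(|C_i^+|-1)(|C_i^-|-1)$ edges from $K_i$ so as to leave a tree. Enlarge each of these forests to a tree on $C_i^+\cup C_i^-$, and then replace that tree by a star with a new centre $i$. Neither step decreases the cycle rank of the union. The result is the incidence graph between indices and cover roots, which has cycle rank $\cyc(H)\leq u$.
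\end{proof}

\subsection{Bounding the branching}
\begin{defn}
A \textbf{crossing of size $m$} is a list of unit vectors $g_1,g_2;h_1,\dots,h_m$ with distinct indices such that every $g_a+h_b$ lies in $N$, while $g_1-g_2$ and all $h_b-h_{b'}$ lie outside $\pm N$.
\end{defn}

\begin{lem}\label{lem:cross}
If there are crossings of sizes $m_1,\dots,m_k\geq2$ with disjoint sets of indices, then $m_1+\dots+m_k\leq2L$. In particular, every crossing has size at most $2L$.
\end{lem}

\begin{proof}
The differences of the vectors $g_1,g_2,-h_1,\dots,-h_m$ form a root system of type $A_{m+1}$. If we list these vectors in decreasing order of $\varphi$, then $g_1$ and $g_2$ come first. The inversions in this subsystem are exactly the roots $g_a-(-h_b)$, so the pattern is $\omega_m$.

Let $U$ be the span of the subsystems of all the given crossings. A vector of $U$ is supported on their indices, and on the indices of each crossing a certain signed sum of its coordinates vanishes. So $U$ contains no further roots, and $w_U=(\omega_{m_1},\dots,\omega_{m_k})$. The first assertion follows from Theorem \ref{thm:BB}(1) and \eqref{eq:models}. The second also holds for sizes less than $2$, since $L\geq1$.
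\end{proof}

\begin{lem}\label{lem:u}
We have $u\leq2L+2$.
\end{lem}

\begin{proof}
The cover roots supported on a full component $I$ span $\R^I$, so they do not all have coordinate sum zero. Hence one of them has the form $\eps_i$ or $\eps_i+\eps_j$. We can therefore choose an index $i\in I$ with $\psi(\eps_i)<0$.

Let $i$ and $j$ be the indices chosen in two different full components. Then $\eps_i+\eps_j\in N$. If $\eps_i-\eps_j$ were in $N$, then projecting onto the coordinates of the component of $j$ would give $-\eps_j\in\cone(C)$. This is impossible because $\varphi(-\eps_j)<0$. By symmetry, $\eps_i-\eps_j\notin\pm N$. So if $u\geq2$, the chosen unit vectors form a crossing of size $u-2$, and Lemma \ref{lem:cross} applies.
\end{proof}

\begin{lem}\label{lem:deg}
If $i$ is a branch index, then $|C_i^+|$ and $|C_i^-|$ are at most $2L+2$.
\end{lem}

\begin{proof}
Let $v=\pm\eps_i$. Choose two cover roots $\gamma_a=v+g_a$, for $a=1,2$, on one side of $i$, and let $\delta_b=-v+h_b$, for $1\leq b\leq m$, be all the cover roots on the other side. Each $g_a$ and $h_b$ is a unit vector or zero. By the description of the components of $H$, at most one degeneracy occurs in the list $g_1,g_2,h_1,\dots,h_m$: either one entry is zero, or two entries have the same index. By \eqref{eq:test}, the vectors $g_1-g_2=\gamma_1-\gamma_2$ and $h_b-h_{b'}=\delta_b-\delta_{b'}$ lie outside $\pm N$.

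Suppose first that $g_1$ and $g_2$ are non-zero and have different indices. After discarding at most one $h_b$, all entries are unit vectors with distinct indices. Each $g_a+h_b=\gamma_a+\delta_b$ then lies in $N$ by \eqref{eq:test}. This gives a crossing of size at least $m-1$.

Otherwise $v$ equals $\gamma_1$, $\gamma_2$ or $\frac12(\gamma_1+\gamma_2)$, and the $h_b$ are unit vectors with distinct indices. Now $h_b=v+\delta_b\in\cone(C)$, so $h_b+h_{b'}\in N$ for $b\neq b'$. Hence $h_1,h_2;h_3,\dots,h_m$ is a crossing of size $m-2$. In both cases Lemma \ref{lem:cross} gives $m\leq2L+2$.
\end{proof}

We call a branch index \textbf{ordinary} if it supports no short cover root and lies on no cycle of $H$ of length $2$ or $3$. At most $3u$ branch indices are not ordinary.

\begin{lem}\label{lem:four}
Every vertex of $H$ is adjacent to at most four ordinary branch indices.
\end{lem}

\begin{proof}
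Suppose that some vertex is adjacent to five. Then three of the corresponding cover roots have the same sign at that vertex. Write them as $\gamma_j=v-g_j$ for $j=1,2,3$, where $g_1,g_2,g_3$ are unit vectors at distinct ordinary branch indices. By \eqref{eq:test}, the roots $g_j-g_k=\gamma_k-\gamma_j$ lie outside $\pm N$. So we may assume that
\[
\varphi(g_1)>\varphi(g_2)>\varphi(g_3),\qquad\psi(g_1)>\psi(g_2)>\psi(g_3).
\]
Since the index of $g_2$ is an ordinary branch index, there is another cover root $\zeta=h-g_2$, where $h$ is a unit vector whose index differs from those of $v$, $g_1$ and $g_3$. The root $h-v=\zeta-\gamma_2$ lies outside $\pm N$, so $\varphi$ and $\psi$ have the same sign on it.

If this sign is positive, then $\varphi(h)>\varphi(v)>\varphi(g_1)$ and $\psi(h)<\psi(g_2)<\psi(g_1)$, so $h-g_1\in N$. If it is negative, then $\varphi(h)>\varphi(g_2)>\varphi(g_3)$ and $\psi(h)<\psi(v)<\psi(g_3)$, so $h-g_3\in N$. Both conclusions contradict \eqref{eq:test}, because $h-g_j=\zeta-\gamma_2+\gamma_j$.
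\end{proof}

\begin{cor}\label{cor:branch}
There are at most $19L+6$ branch indices.
\end{cor}

\begin{proof}
For each ordinary branch index $i$, choose cover roots $\eps_i+g_1$, $\eps_i+g_2$, $-\eps_i+h_1$ and $-\eps_i+h_2$. By \eqref{eq:test}, the list $g_1,g_2;h_1,h_2$ is a crossing of size $2$, and its indices are four neighbours of $i$ in $H$. By Lemma \ref{lem:four}, each of these crossings shares an index with at most $12$ others. So we can select at least one thirteenth of them with disjoint sets of indices. By Lemma \ref{lem:cross}, there are at most $13L$ ordinary branch indices. By Lemma \ref{lem:u}, there are at most $3u\leq6L+6$ others.
\end{proof}

\subsection{The main inequality}
\begin{thm}\label{thm:quad}
Let $w$ be an element of a finite Coxeter group with $\beta_1(w)=0$. Then $\beta_2(w)\leq240\,L(w)^3$.
\end{thm}

\begin{proof}
In a direct product, $\beta_1$ vanishes on each factor of $w$, and both $\beta_2$ and $L$ are additive. So we may assume that $W$ is irreducible. We may also assume that $\beta_2(w)>0$, so that $L\geq1$.

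If $W$ has rank at most $8$, then $|C|\leq8$. Lemmas \ref{lem:BE} and \ref{lem:pairs} then give $\beta_2(w)\leq2\binom82=56$.

Otherwise $W$ is classical. Since a group of type $A_{n-1}$ is a standard parabolic subgroup of one of type $B_n$, we may assume that $W$ has type $B_n$ or $D_n$. Combining Proposition \ref{prop:cyc}, Lemmas \ref{lem:count}, \ref{lem:u} and \ref{lem:deg}, and Corollary \ref{cor:branch}, we get
\[
\beta_2(w)\leq(2L+3)(L+1)+(19L+6)(2L+1)^2\leq10L^2+225L^3\leq240L^3.\qedhere
\]
\end{proof}

\section{The linear coefficient for symmetric groups}\label{sec:lin}

In this section $w\in\mathfrak S_n$ satisfies $\beta_1(w)>0$, and we put $L=L(w)\geq1$. Order the positions $1,\dots,n$ by setting $i\succ j$ if $i<j$ and $w(i)>w(j)$. Let $H$ be the Hasse diagram of this poset. Its edges correspond to the cover roots of $w$, so \eqref{eq:b1} becomes
\begin{equation}\label{eq:hasse}
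\beta_1(w)=\cyc(H).
\end{equation}

We need one more family of patterns. Let $\sigma_k\in\mathfrak S_{3k+1}$ consist of the entry $3k+1$ followed by the direct sum of $k$ copies of $231$. For example, $\sigma_2=7\,231\,564$.

\begin{lem}\label{lem:sigma}
We have $L(\sigma_k)\geq k/2$.
\end{lem}

\begin{proof}
A reduced word for $\sigma_k$ is
\[
(s_1s_2)(s_4s_5)\cdots(s_{3k-2}s_{3k-1})\cdot s_{3k}s_{3k-1}\cdots s_1.
\]
Let $J$ consist of $s_{3j+1},s_{3j+2},s_{3j+3}$ for the even $j$ with $0\leq j<k$. The letters in $J$ form a reduced word for a product of $\lceil k/2\rceil$ copies of $4231=s_1s_2s_3s_2s_1$ on disjoint sets of positions. By the subword property, this product is the greatest element of $W_J\cap[e,\sigma_k]$. The result follows from Theorem \ref{thm:BB}(2).
\end{proof}

\begin{prop}\label{prop:edges}
For each position $x$, at most $28L^2$ of the edges of $H$ at $x$ lie on cycles.
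\end{prop}

\begin{proof}
Conjugating $w$ by the longest permutation reverses the poset and preserves $P_{e,w}$. So it is enough to prove the bound $14L^2$ for the edges from $x$ to the elements $y_1<\dots<y_t$ that it covers. These elements are incomparable, so $w(y_1)<\dots<w(y_t)$.

Put $M=\lfloor L\rfloor+1$. For each position $z$, the set $\{j\mid z\preceq y_j\}$ is an interval. If it has size $m\geq2$, then $w$ contains the pattern $\tau_m$. By Theorem \ref{thm:BB}(1) and \eqref{eq:models}, every such interval has size at most $M$.

Call $j$ \textbf{tied} if $y_j$ and $y_{j+1}$ have a common lower bound $z_j$. The positions $y_j,y_{j+1},z_j$ then form the pattern $231$. Suppose that $j$ and $j'$ are tied and $j'\geq j+M$. By the bound on intervals, $z_j$ is below neither $y_{j'}$ nor $y_{j'+1}$, and $z_{j'}$ is below neither $y_j$ nor $y_{j+1}$. It follows that no element of one triple is comparable with an element of the other. So $k$ tied indices in one residue class modulo $M$ give, together with $x$, the pattern $\sigma_k$. By Lemma \ref{lem:sigma} we have $k\leq2L$. Hence there are at most $2L(L+1)$ tied indices.

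Now suppose that neither $j-1$ nor $j$ is tied, and that the edge $\{x,y_j\}$ lies on a cycle. No element of $D=\{z\mid z\preceq y_j\}$ is comparable with any $y_i$ for $i\neq j$. The cycle must leave $D$ by a second edge, so some $z\in D$ is covered by an element $h\notin D\cup\{x\}$. We cannot have $h\prec x$, since then $z$ would lie below some $y_i$ with $i\neq j$. We cannot have $h\succ x$, since $h$ covers $z$. This leaves two cases.
\begin{itemize}
\item Suppose $h<x$ and $w(h)<w(x)$. For $i<j$ we have $y_i<z$, and so $w(y_i)<w(z)<w(h)$. Thus $h$ and $x$ both lie above $y_1,\dots,y_{j-1}$.
\item Suppose $h>x$ and $w(h)>w(x)$. For $i>j$ we have $w(y_i)>w(z)$, and so $y_i>z>h$. Thus $x$ and $h$ both lie above $y_{j+1},\dots,y_t$.
\end{itemize}
Two incomparable elements lying above $m\geq2$ of the $y_i$ give the pattern $\omega_m$. By Theorem \ref{thm:BB}(1) and \eqref{eq:models}, we therefore have $j-1\leq2L$ or $t-j\leq2L$. So there are at most $4L+2$ such $j$.

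In total, at most $4L(L+1)+4L+2\leq14L^2$ of the edges $\{x,y_j\}$ lie on cycles.
\end{proof}

\begin{thm}\label{thm:lin}
For every permutation $w$ we have $\beta_1(w)\leq112\,L(w)^3$.
\end{thm}

\begin{proof}
We may assume that $\beta_1(w)>0$. Choose a maximal family of disjoint occurrences of the patterns $3412$ and $4231$ in $w$, and let $X$ be the set of positions that they use. By Theorem \ref{thm:BB}(1), the family has at most $L$ members, so $|X|\leq4L$.

The pattern $w'$ formed by the remaining positions avoids $3412$ and $4231$. By the theorem of Lakshmibai and Sandhya \cite{LS90}, its Schubert variety is smooth, so $P_{e,w'}=1$. By \eqref{eq:b1}, the Hasse diagram of $w'$ is a forest. This diagram contains every edge of $H$ that avoids $X$, so every cycle of $H$ meets $X$. Deleting the edges that meet $X$ and lie on cycles therefore leaves a forest. By \eqref{eq:hasse} and Proposition \ref{prop:edges}, we get $\beta_1(w)\leq4L\cdot28L^2$.
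\end{proof}

\section{Infinite Coxeter groups}\label{sec:inf}

We finish by showing that no bound like that of Theorem \ref{thm:lin} holds for all Coxeter groups. As in Deodhar's approach \cite{Deo90}, we write down a bar-invariant product and check the degree bounds directly.

\begin{thm}\label{thm:pos}
Let $a_1\geq\dots\geq a_d\geq1$ be integers. There are a Coxeter group of rank $a_1+2$ and an element $w$ of it with $P_{e,w}=1+a_1q+\dots+a_dq^d$.
\end{thm}

\begin{proof}
Put $a=a_1$, and let $(k_1,\dots,k_a)$ be the partition conjugate to $(a_1,\dots,a_d)$. The required polynomial is then $1+\sum_{i=1}^a(q+\dots+q^{k_i})$. Put $k=k_1+\dots+k_a$ and $k_0=2k+1$. Let $W$ have generators $s,t_0,\dots,t_a$, where $st_i$ has order $k_i+1$ and $t_it_j$ has infinite order for $i\neq j$. Then $W$ is the free product of the dihedral groups $W_i=\langle s,t_i\rangle$, amalgamated over $K=\{e,s\}$. The set $R_i=\{r\in W_i\mid rs>r\}$ represents the cosets $W_i/K$, and has one element of each length $0,\dots,k_i$.

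By the normal form theorem for amalgamated products, each element of $W$ has a unique expression
\begin{equation}\label{eq:normal}
r_1\cdots r_p\kappa,\qquad r_j\in R_{i_j}\setminus\{e\},\quad i_j\neq i_{j+1},\quad\kappa\in K.
\end{equation}
We claim that lengths add in \eqref{eq:normal}. Read the subscripts of the letters $t_i$ in a reduced word, and merge equal neighbours. The resulting sequence is unchanged by braid moves, so it depends only on the element, and we call it the \textbf{itinerary}. By induction on $p$, the element $g=r_2\cdots r_p\kappa$ has itinerary $(i_2,\dots,i_p)$. Write $g=xg'$ with $x\in W_{i_1}$ and $g'$ minimal in $W_{i_1}g$. The itinerary of $g$ does not begin with $i_1$, so $x\in K$. Hence $\ell(r_1g)=\ell(r_1x)+\ell(g')=\ell(r_1)+\ell(g)$, which proves the claim.

Put $\rho_i=\sum_{r\in R_i}T_r$, $c=1+T_s$ and $c_i=\rho_ic=\sum_{g\in W_i}T_g$. Then $\overline{c_i}=q^{-k_i-1}c_i$ and $cc_i=(1+q)c_i$. The second identity gives
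\[
c_{i_1}\cdots c_{i_p}=(1+q)^{p-1}\rho_{i_1}\cdots\rho_{i_p}c.
\]
So if we put $A=\rho_1\cdots\rho_a$ and $E=A\rho_0Ac$, then $\overline E=q^{-l}E$ with $l=2k+k_0+1$. By the claim, $A=\sum_{g\in R}T_g$, where $R=R_1\cdots R_a$.

Now write
\[
E=A(\rho_0-1)Ac+A\cdot Ac.
\]
By \eqref{eq:normal}, the first summand is a sum of distinct basis elements $T_g$ in which every $g$ involves $t_0$. One of these elements, which we call $w$, has length $l$, and the others are shorter. In the second summand, every $T_g$ that occurs has $\ell(g)\leq2k+1$ and does not involve $t_0$. Its coefficient has degree at most $k$, because multiplication by a generator raises degrees by at most one. As $k<\frac12k_0\leq\frac12(l-\ell(g))$, the conditions \eqref{eq:KL} hold, and $E=E_w$.

Thus $P_{e,w}$ is the coefficient of $T_e$ in $A\cdot Ac$. The coefficient of $T_e$ in $T_gT_h$ is $q^{\ell(g)}$ if $h=g^{-1}$, and is zero otherwise. So $P_{e,w}$ is the sum of $q^{\ell(g)}$ over the $g\in R$ with $g^{-1}\in RK$. Elements of $RK$ have strictly increasing itineraries, and inversion reverses an itinerary. So each such $g$ lies in one of $R_1,\dots,R_a$. Conversely, every element of these sets occurs, since $R_iK=W_i$. Hence $P_{e,w}=1+\sum_{i=1}^a(q+\dots+q^{k_i})$.
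\end{proof}

This construction always produces a linear term, and we have found no way to remove it. We expect the answer to Problem \ref{prob:B} to be negative in general, for the following reason.

\begin{conj}
For all sufficiently large $a$, the polynomial $1+aq^2$ is not of the form $P_{e,w}$ in any Coxeter group.
\end{conj}

Our proof of Theorem \ref{thm:quad} does not give this. The passage from cycles of $\Gamma$ to large patterns uses the coordinates of the classical root systems, and a substitute for that step would be needed.

\begin{thebibliography}{SSV98}

\bibitem[BB03]{BB03}
S.~Billey and T.~Braden.
Lower bounds for Kazhdan--Lusztig polynomials from patterns.
\emph{Transform. Groups}, 8:321--332, 2003.

\bibitem[BB05]{BjB05}
A.~Bj\"orner and F.~Brenti.
\emph{Combinatorics of Coxeter groups}, volume 231 of Graduate Texts in Mathematics.
Springer, 2005.

\bibitem[BE09]{BE09}
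A.~Bj\"orner and T.~Ekedahl.
On the shape of Bruhat intervals.
\emph{Ann. of Math.}, 170:799--817, 2009.

\bibitem[BM01]{BM01}
T.~Braden and R.~MacPherson.
From moment graphs to intersection cohomology.
\emph{Math. Ann.}, 321:533--551, 2001.

\bibitem[Bre24]{Bre24}
F.~Brenti.
Some open problems on Coxeter groups and unimodality.
arXiv:2410.09897, 2024.

\bibitem[BS00]{BS00}
F.~Brenti and R.~Simion.
Explicit formulae for some Kazhdan--Lusztig polynomials.
\emph{J. Algebraic Combin.}, 11:187--196, 2000.

\bibitem[BW01]{BW01}
S.~Billey and G.~Warrington.
Kazhdan--Lusztig polynomials for 321-hexagon-avoiding permutations.
\emph{J. Algebraic Combin.}, 13:111--136, 2001.

\bibitem[Cas04]{Cas04}
F.~Caselli.
A simple combinatorial proof of a generalization of a result of Polo.
\emph{Represent. Theory}, 8:479--486, 2004.

\bibitem[Che94]{Che94}
C.~Chevalley.
Sur les d\'ecompositions cellulaires des espaces $G/B$.
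\emph{Proc. Sympos. Pure Math.}, 56(1):1--23, 1994.

\bibitem[Deo90]{Deo90}
V.~Deodhar.
A combinatorial setting for questions in Kazhdan--Lusztig theory.
\emph{Geom. Dedicata}, 36:95--119, 1990.

\bibitem[DH16]{DH16}
M.~Dyer and C.~Hohlweg.
Small roots, low elements, and the weak order in Coxeter groups.
\emph{Adv. Math.}, 301:739--784, 2016.

\bibitem[Dye19]{Dye19}
M.~Dyer.
On the weak order of Coxeter groups.
\emph{Canad. J. Math.}, 71:299--336, 2019.

\bibitem[EW14]{EW14}
B.~Elias and G.~Williamson.
The Hodge theory of Soergel bimodules.
\emph{Ann. of Math.}, 180:1089--1136, 2014.

\bibitem[GG24]{GG24}
C.~Gaetz and Y.~Gao.
On the minimal power of $q$ in a Kazhdan--Lusztig polynomial.
\emph{Adv. Math.}, 457, 2024.

\bibitem[Irv88]{Irv88}
R.~Irving.
The socle filtration of a Verma module.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 21:47--65, 1988.

\bibitem[KL79]{KL79}
D.~Kazhdan and G.~Lusztig.
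Representations of Coxeter groups and Hecke algebras.
\emph{Invent. Math.}, 53:165--184, 1979.

\bibitem[LS90]{LS90}
V.~Lakshmibai and B.~Sandhya.
Criterion for smoothness of Schubert varieties in $SL(n)/B$.
\emph{Proc. Indian Acad. Sci. Math. Sci.}, 100:45--52, 1990.

\bibitem[Pla17]{Pla17}
D.~Plaza.
Graded cellularity and the monotonicity conjecture.
\emph{J. Algebra}, 473:324--351, 2017.

\bibitem[Pol99]{Pol99}
P.~Polo.
Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups.
\emph{Represent. Theory}, 3:90--104, 1999.

\bibitem[SSV98]{SSV98}
B.~Shapiro, M.~Shapiro and A.~Vainshtein.
Kazhdan--Lusztig polynomials for certain varieties of incomplete flags.
\emph{Discrete Math.}, 180:345--355, 1998.

\bibitem[Woo09]{Woo09}
A.~Woo.
Permutations with Kazhdan--Lusztig polynomial $P_{id,w}(q)=1+q^h$. With an appendix by S.~Billey and J.~Weed.
\emph{Electron. J. Combin.}, 16(2):R10, 2009.

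\end{thebibliography}

\end{document}
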